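\documentclass[twoside]{IEEEtran}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Removing several codewords from a universally optimal code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohn and Zhao proved that a code whose universal optimality follows from linear programming bounds stays universally optimal when one codeword is removed. We extend their theorem from one codeword to as many as $q$, the size of the alphabet, for the binary Hamming, Golay, Hadamard, and Nordstrom-Robinson codes and for all sufficiently long $q$-ary Hamming codes. What remains is universally optimal exactly when the removed words differ pairwise in every coordinate, and $q$ cannot be replaced with $q+1$. For an arbitrary LP universally optimal code that is binary or a $2$-design, we show that such a removal gives a universal optimum whenever one of that size exists. We also extend the one-codeword theorem to a class of association schemes that includes the rank metric.
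\end{abstract}

\begin{IEEEkeywords}
Error correction codes, linear programming bounds, universal optimality.
\end{IEEEkeywords}

\section{Introduction}

Many classical codes are ground states for systems of repelling particles. In this paper we ask how many particles can be taken out of such a ground state before the others gain by rearranging themselves.

Let $\FF_q$ be an alphabet of size $q$, not necessarily a field, and write $|x-y|$ for Hamming distance. The \emph{energy} of a code $\C\subseteq\FF_q^n$ under a potential $f$ is
\[
E_f(\C)=\frac1{|\C|}\sum_{x,y\in\C,\ x\ne y}f(|x-y|).
\]
We call $f$ \emph{completely monotonic} if $(-1)^k$ times its $k$-th finite difference is nonnegative for each $k\ge0$. A code is \emph{universally optimal} if it minimizes $E_f$ among codes of its size for all such $f$, and \emph{LP universally optimal} if Delsarte's linear program proves this. These notions are due to Cohn and Zhao \cite{CZ}, following Cohn and Kumar \cite{CK}. Ashikhmin and Barg \cite{AB} had studied the same codes in terms of binomial moments. See \cite{BDHSS} for further energy bounds and \cite{PB} for a recent application.

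The main theorem of \cite{CZ} says that an LP universally optimal code is distance regular and is still universally optimal after any one codeword is removed. The smaller code is usually not LP universally optimal, so the theorem cannot be applied a second time. We will show that one can nevertheless often continue.

\begin{definition}
A nonempty set $S\subseteq\FF_q^n$ is \emph{spread} if any two of its words are at distance $n$.
\end{definition}

A spread set has at most $q$ words. Examples are a single word, an antipodal pair of binary words, and the scalar multiples of a word of weight $n$.

\begin{theorem}\label{thm:main}
Let $\C\subseteq\FF_q^n$, with $|\C|>q$, be one of the following:
\begin{enumerate}
\item[(a)] a binary Hamming or Golay code, possibly extended or punctured;
\item[(b)] a Hadamard code with $2n$ words or the Nordstrom-Robinson code, or a punctured version of one of these;
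\item[(c)] a $q$-ary Hamming code, possibly shortened or punctured, of length at least a constant $n_0(q)$;
\item[(d)] an MDS code.
\end{enumerate}
Let $S\subseteq\C$ with $1\le|S|\le q$. Then $\C\setminus S$ is universally optimal if and only if $S$ is spread.
\end{theorem}

Here puncturing and shortening refer to one coordinate. Our criteria cover every binary row of the table of LP universally optimal codes in \cite[Table~I]{CZ}, and for each fixed $q$ all sufficiently long codes in that table. The range $|S|\le q$ is the best possible.

\begin{proposition}\label{prop:sharp}
If $\C$ is a sufficiently long Hamming code over the field $\FF_q$, then no code obtained by removing $q+1$ words from $\C$ is universally optimal.
\end{proposition}

It is natural to conjecture that Theorem~\ref{thm:main} holds for every LP universally optimal code. We have not proved this. What we can show in general, assuming only the $2$-design property when $q>2$, is that it can fail only at sizes for which there is no universal optimum at all. Call a code \emph{$t$-balanced} if, on each set of at most $t$ coordinates, the numbers of occurrences of any two patterns differ by at most one.

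\begin{theorem}\label{thm:general}
Let $\C\subseteq\FF_q^n$ be LP universally optimal with $|\C|>q$, and let $S\subseteq\C$ be spread. Let $t=1$ if $q=2$. Otherwise let $t=2$ and assume that $\C$ is a $2$-design. Then $\C\setminus S$ minimizes every completely monotonic energy among the $t$-balanced codes of its size. In particular, it has generalized minimum aberration, and it is universally optimal if any code of its size is.
\end{theorem}

Generalized minimum aberration \cite{XW} means that the dual distance distribution is lexicographically minimal among all codes of the same size. Deleting rows from orthogonal arrays has been studied in statistics, by Butler and Ramos \cite{BR} for model-based criteria and by Fontana and Rapallo \cite{FR}, who compare the aberrations of subsets of a given array. In our results the competing codes need not be subsets of $\C$.

The proof in \cite{CZ} rests on an inequality of Ashikhmin and Simonis \cite{AS}, and Cohn and Zhao ask why it is exactly what is needed. We write a competing code as $\C-z$, with $z$ an integer-valued function of sum $|S|$. The problem then becomes whether $S$ is a shortest such vector for a certain quadratic form. For $|S|=1$, this is what the Ashikhmin-Simonis inequality says. The same viewpoint gives an extension to other association schemes (Proposition~\ref{prop:schemes}), which addresses another question from \cite{CZ}.

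\section{Linear programming bounds}

Let $K_0,\dots,K_n$ be the Krawtchouk polynomials for length $n$. They satisfy
\begin{equation}\label{eq:inv}
\sum_{w=0}^nK_i(w)K_w(x)=q^n\delta_{ix}.
\end{equation}
A function on $\{0,\dots,n\}$ is \emph{positive definite} if its Krawtchouk coefficients are nonnegative, or equivalently if it defines a positive semidefinite kernel on $\FF_q^n$. This property is preserved by products and by decreasing the length.

The function $b-w$ is positive definite if $b\ge(q-1)n/q$. For an integer $b$, the function $P(w)=(b-w)(b+1-w)$ is positive definite if
\begin{equation}\label{eq:quad}
b\ge(q-1)(n-1)/q.
\end{equation}
Indeed, its coefficients of $K_0$ and $K_2$ are nonnegative, and that of $K_1$ is a positive multiple of $\EE[P(B)-P(B+1)]=2(b-\EE B)$, where $B$ is binomial with parameters $n-1$ and $(q-1)/q$.

We identify codes and multisets with their counting functions. For a real function $y$ on $\FF_q^n$, its \emph{mass} is the sum of its values, and its \emph{marginal} $y_I$ on a set $I$ of coordinates is obtained by summing over the other coordinates. Set
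\[
Q_g(y)=\sum_{x,x'}y(x)y(x')g(|x-x'|),
\]
so that $Q_f(\D)=|\D|(E_f(\D)+f(0))$ for a code $\D$. By \cite[Lemma~4]{CZ}, universal optimality need only be checked for the potentials $f_j(x)=\binom{n-x}j$, for which
\begin{equation}\label{eq:marg}
Q_{f_j}(y)=\sum_{|I|=j}\|y_I\|^2 .
\end{equation}

The \emph{support} of $\C$ is its set of nonzero distances, and its \emph{dual support} is $\{j\ge1:Q_{K_j}(\C)\ne0\}$. It is a \emph{$t$-design} if the dual support avoids $1,\dots,t$, that is, if its marginals on $t$ coordinates are constant. Call $h=\sum_jc_jK_j$ \emph{admissible} for $\C$ if $c_j\ge0$ for $j\ge1$ and $c_j=0$ on the dual support. Call it a \emph{certificate} for $f$ if in addition $h\le f$ on $\{1,\dots,n\}$, with equality on the support. By linear programming duality, $\C$ is LP universally optimal exactly when each completely monotonic $f$ has a certificate \cite[Proposition~5]{CZ}.

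\begin{lemma}\label{lem:delete}
Let $S\subseteq\C$, let $\D$ be a multiset of size $|\C\setminus S|$, and let $z=\C-\D$. If $h$ is admissible, then
\[
Q_h(\D)-Q_h(\C\setminus S)=Q_h(z)-Q_h(S).
\]
Thus, if $h$ is a certificate for $f$, $\D$ is a code, and $Q_h(z)\ge Q_h(S)$, then $E_f(\D)\ge E_f(\C\setminus S)$.
\end{lemma}

\begin{proof}
If $j\ge1$ is not in the dual support, the positive semidefinite kernel $K_j$ annihilates $\C$. So the kernel $h$ maps $\C$ to the constant $c_0|\C|$, and
\[
Q_h(\C-y)=c_0|\C|(|\C|-2k)+Q_h(y)
\]
for every $y$ of mass $k$. Take $y=z$ and $y=S$. For the last assertion, note that $f-h$ is nonnegative on the support of $\D$ and zero on that of $\C\setminus S$.
\end{proof}

\begin{lemma}\label{lem:easy}
Let $S\subseteq\C$ with $1\le|S|\le q<|\C|$.
\begin{enumerate}
\item[(a)] If $\C$ is LP universally optimal, then it is a $1$-design, and $\C\setminus S$ minimizes $f_1$-energy only if $S$ is spread.
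\item[(b)] If $S$ is spread and $\C$ is a $t$-design whose distinct words agree in at most $t$ coordinates, then $\C\setminus S$ is universally optimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Some convex combination of the distance distributions of the repetition code and of $\FF_q^n$ has size $|\C|$. It is feasible for Delsarte's program and has equality in the first Delsarte inequality. Hence so does every optimal solution for $f_1$, and $\C$ is a $1$-design. There are $1$-balanced codes of every size: identify the alphabet with $\ZZ/q\ZZ$, and take some cosets of the repetition code and part of one more. By \eqref{eq:marg}, only $1$-balanced codes minimize $f_1$-energy, and this proves (a).

In (b), a marginal of $\C\setminus S$ on between $1$ and $t$ coordinates is a constant minus a $\{0,1\}$-valued function, and a marginal on more coordinates is $\{0,1\}$-valued. So each term of \eqref{eq:marg} is as small as possible.
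\end{proof}

\section{Strengthened Delsarte inequalities}

Let $\theta=-1/(q-1)$, and for a function $y$ on $\FF_q^j$ let
\[
\nu(y)=\sum_{x,x'}y(x)y(x')\theta^{|x-x'|}.
\]
The generating function of the Krawtchouk polynomials gives
\begin{equation}\label{eq:nu}
Q_{K_j}(z)=(q-1)^j\sum_{|J|=j}\nu(z_J).
\end{equation}
If $y^a$ is the slice of $y$ on which one chosen coordinate equals $a$, then expanding both sides shows that
\begin{equation}\label{eq:slice}
(q-1)\nu(y)=\sum_{\{a,b\}\subseteq\FF_q}\nu(y^a-y^b).
\end{equation}

Part (a) of the next lemma is a form of the Ashikhmin-Simonis inequality. Averaging over parity checks goes back to Simonis and de Vroedt \cite{SV}. Using arbitrary bijections makes it work for every alphabet. We write $\delta_x$ for the counting function of $\{x\}$.

\begin{lemma}\label{lem:parity}
Let $y\colon\FF_q^j\to\ZZ$.
\begin{enumerate}
\item[(a)] If $y$ has mass $\pm1$, then $\nu(y)\ge1$.
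\item[(b)] If $y$ has the same mass and one-coordinate marginals as $\delta_x-\delta_{x'}$, then $\nu(y)\ge2-2\theta^{|x-x'|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose independent uniformly random bijections $\pi_i\colon\FF_q\to\ZZ/q\ZZ$, let $\pi(x)=\sum_i\pi_i(x_i)$, and let $\pi_*y$ be obtained by summing $y$ over the fibers of $\pi$. A sum of $d$ independent uniform nonzero residues vanishes with probability $(1+(q-1)\theta^d)/q$. Hence, if $y$ has mass $m$,
\[
q\,\EE\|\pi_*y\|^2=m^2+(q-1)\nu(y).
\]
In (a) we have $\|\pi_*y\|^2\ge1$, as required. In (b), the marginals determine the first moment:
\[
\sum_{a\in\ZZ/q\ZZ}a\,(\pi_*y)(a)\equiv\pi(x)-\pi(x')\pmod q.
\]
So if $\pi(x)\ne\pi(x')$, then $\pi_*y$ is nonzero with mass zero, and $\|\pi_*y\|^2\ge2$. Thus $\|\pi_*y\|\ge\|\pi_*(\delta_x-\delta_{x'})\|$ for every $\pi$, and $\nu(y)\ge\nu(\delta_x-\delta_{x'})$.
\end{proof}

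\begin{proposition}\label{prop:spread}
Suppose $z\colon\FF_q^n\to\ZZ$ has mass $k\ge1$ and its marginals on one and on two coordinates are $\{0,1\}$-valued. If $S$ is a spread set of size $k$, then $Q_{K_j}(z)\ge Q_{K_j}(S)$ for all $j$.
\end{proposition}

\begin{proof}
Let $y=z_J$ with $|J|=j\ge1$, and slice along one coordinate. Then $k$ slices have mass $1$ and the others have mass $0$. On each remaining coordinate, the marginals of the $k$ slices of mass $1$ are point masses at $k$ distinct symbols. Lemma~\ref{lem:parity} and \eqref{eq:slice} therefore give
\[
(q-1)\nu(y)\ge k(q-k)+\binom k2(2-2\theta^{j-1}).
\]
Equivalently, $\nu(y)\ge k+k(k-1)\theta^j=\nu(S_J)$. Now use \eqref{eq:nu}.
\end{proof}

For $q=2$ we also use the following form of the inequality of Best, Brouwer, MacWilliams, Odlyzko, and Sloane \cite{BBMOS} for codes of size $2$ modulo $4$.

\begin{lemma}\label{lem:pair}
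Let $z\colon\FF_2^n\to\ZZ$ have mass $2$, and let $\ell$ be the weight of $v=\sum_xz(x)x\in\FF_2^n$. If $h=\sum_jc_jK_j$ with $c_j\ge0$ for $j\ge1$, then $Q_h(z)\ge2h(0)+2h(\ell)$.
\end{lemma}

\begin{proof}
The number $\nu(z_J)$ is the square of $\sum_xz(x)(-1)^{\sum_{i\in J}x_i}$. This sum is $2$ modulo $4$ when $\sum_{i\in J}v_i$ is even. Hence $\nu(z_J)\ge\nu((\delta_0+\delta_v)_J)$, with equality for $J=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By hypothesis or by Lemma~\ref{lem:easy}(a), $\C$ is a $t$-design. Let $\D$ be a $t$-balanced code of size $|\C\setminus S|$. The marginals of $z=\C-\D$ on between $1$ and $t$ coordinates have mass $|S|\le q$ and values differing by at most one, so they are $\{0,1\}$-valued. Therefore $Q_h(z)\ge Q_h(S)$ for every admissible $h$. For $q>2$ this is Proposition~\ref{prop:spread}. For $q=2$ it is Lemma~\ref{lem:parity}(a), or Lemma~\ref{lem:pair} with $\ell=n$. Lemma~\ref{lem:delete} gives the first assertion.

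The code $\C\setminus S$ is itself $t$-balanced. By \eqref{eq:marg}, the codes of its size that minimize the energies for $f_1,\dots,f_t$ are thus exactly the $t$-balanced ones. This applies to any universal optimum. It also applies to any code with generalized minimum aberration, since $f_j$ is a positive multiple of $K_j$ plus terms of lower degree. The remaining assertions follow.
\end{proof}

\section{Constructing dual solutions}

To remove the balance hypothesis we must choose the certificate with care. We will build it from the following pieces.

\begin{proposition}\label{prop:piece}
Let $P$ be a polynomial of degree at most $t$ that is nonnegative on $\{0,\dots,r\}$ and positive definite in length $r$, and let $g=\sum_{w=0}^rP(w)K_w$, with Krawtchouk polynomials for length $r$. Let $y\colon\FF_q^r\to\ZZ$ have mass $k$, where $1\le k\le q$. Then
\[
Q_g(y)\ge kg(0)
\]
provided that $P=1$, or $q=2$, or $q$ is a prime power and $r$ is at least a constant $r_0(q,t)$.
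\end{proposition}

By \eqref{eq:inv}, $g(x)$ is $q^r$ times the coefficient of $K_x$ in $P$, so $g\ge0$. If $P=1$, the inequality says $\|y\|^2\ge k$. If $q=2$, it follows from Lemmas~\ref{lem:parity}(a) and~\ref{lem:pair}. We prove the third case in Section~\ref{sec:long}.

We need two facts from \cite[Lemmas~10 and~19]{CZ}. First, if $f=\sum_w\varphi(w)K_w$ is completely monotonic on $\{0,\dots,n\}$, then so is $\varphi$. Second, for any ordering $a_1,\dots,a_{n+1}$ of $0,\dots,n$, a completely monotonic $\varphi$ has a Newton expansion
\begin{equation}\label{eq:newton}
\varphi(w)=\sum_{j=0}^n\alpha_j\prod_{i=1}^j(a_i-w)\quad\text{with all }\alpha_j\ge0.
\end{equation}

As in \cite{CZ}, let $T\subseteq\{1,\dots,n\}$ be a disjoint union of pairs $\{b,b+1\}$, possibly together with $\{n\}$. We call $T$ \emph{positive} if for each $r\in\{1,\dots,n\}\setminus T$ the polynomial
\[
P_r(w)=\prod_{b\in T,\ b<r}(b-w)
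\]
is positive definite in length $r$. Its roots come in consecutive pairs, so $P_r$ is nonnegative at all integers. Let $\varphi_T$ be the polynomial of degree less than $|T|$ that agrees with $\varphi$ on $T$.

\begin{lemma}\label{lem:remainder}
Suppose $T$ is positive and contains the dual support of $\C$, and either $q=2$, or $q$ is a prime power and $\min T\ge r_0(q,|T|)$. If $\varphi$ is completely monotonic, then
\[
h=\sum_w(\varphi(w)-\varphi_T(w))K_w
\]
is admissible, and $Q_h(z)\ge Q_h(S)$ whenever $S$ is spread and $z$ is integer-valued of mass $|S|$.
\end{lemma}

\begin{proof}
In \eqref{eq:newton}, list $T$ first and then the other integers in decreasing order. This gives
\[
\varphi(w)-\varphi_T(w)=\sum_{r\notin T}\beta_r\binom{n-w}{n-r}P_r(w),\qquad\beta_r\ge0.
\]
The left side vanishes on $T$ and the right side is nonnegative, so $h$ is admissible. A set of $w$ coordinates lies in $\binom{n-w}{n-r}$ sets of $r$ coordinates. So by \eqref{eq:nu},
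\[
Q_h(z)=\sum_{r\notin T}\beta_r\sum_{|I|=r}Q_{g_r}(z_I),
\]
where $g_r$ is formed from $P_r$ as in Proposition~\ref{prop:piece}. The term $r=0$ depends only on the mass. For $r\ge1$ we have $\deg P_r<r$, so $g_r(r)=0$ and $Q_{g_r}(S_I)=|S|g_r(0)$. Since $P_r=1$ or $r>\min T$, Proposition~\ref{prop:piece} applies to each of these terms.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $T=\{b_1>\dots>b_t\}$ satisfy the hypotheses of Lemma~\ref{lem:remainder}. Suppose also that
\begin{enumerate}
\item[(a)] $\C$ has minimal distance at least $t$, and
\item[(b)] $\prod_{i=1}^j(b_i-w)$ is positive definite for $1\le j<t$.
\end{enumerate}
Then $\C\setminus S$ is universally optimal for every spread $S\subsetneq\C$.
\end{proposition}

Conditions (a) and (b) are the criterion of \cite[Proposition~21]{CZ}, applied to the dual distance distribution.

\begin{proof}
Let $f=\sum_w\varphi(w)K_w$ be completely monotonic, and take $h$ from Lemma~\ref{lem:remainder}. By (b) and \eqref{eq:newton}, $\varphi_T$ is positive definite. By \eqref{eq:inv}, $f-h$ is then nonnegative and vanishes at all distances $x\ge t$. So $h$ is a certificate, and Lemma~\ref{lem:delete} applies.
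\end{proof}

\section{Long codes}\label{sec:long}

In this section we finish the proof of Proposition~\ref{prop:piece}. We first prove an approximate inequality, and then make it exact by a congruence.

Let $\FF_q$ be a field of characteristic $p$, let $\zeta=e^{2\pi i/p}$, and let $\widehat y(u)=\sum_xy(x)\zeta^{\operatorname{Tr}(u\cdot x)}$. We may assume that $P\ne0$ and $r>t$. Let $\mu$ be the probability distribution on $\FF_q^r$ proportional to $P(|u|)$. Then
\[
Q_g(y)=g(0)\,\EE_\mu|\widehat y|^2.
\]
Given $M=q^d$ with $d\ge1$, define $\psi(m)=\bar m(M-\bar m)/(M-1)$, where $\bar m\in\{0,\dots,M-1\}$ is the residue of $m$ modulo $M$.

\begin{lemma}\label{lem:approx}
If $r$ is sufficiently large in terms of $q$, $t$, $M$, and $s$, then for every $y\colon\FF_q^r\to\ZZ$ and every set $I$ of at most $s$ coordinates,
\[
\EE_\mu|\widehat y|^2\ge\sum_{a\in\FF_q^I}\psi(y_I(a))-\frac12.
\]
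\end{lemma}

\begin{proof}
Call the sum on the right $\Psi$. Let $U$ be a $d$-dimensional subspace on the coordinates outside $I$, and let $y^a$ be the slice of $y$ at $a\in\FF_q^I$. Summing $y^a$ over the $M$ cosets of $U^\perp$ gives an integer vector $y'$ of mass $m=y_I(a)$. By Parseval's identity,
\[
\sum_{u\in U\setminus\{0\}}|\widehat{y^a}(u)|^2=M\|y'\|^2-m^2\ge\bar m(M-\bar m).
\]
By Parseval's identity on $I$, the average of $|\widehat y|^2$ over $\FF_q^I\times(U\setminus\{0\})$ is therefore at least $\Psi$. Both $\Psi$ and the size of this set are at most $q^sM$, so the same lower bound holds for the average of $\min(|\widehat y|^2,(q^sM)^2)$. This function is bounded independently of $y$. Thus it suffices to find a random $U$ such that a uniform element of $\FF_q^I\times(U\setminus\{0\})$ has distribution arbitrarily close to $\mu$ in total variation when $r$ is large.

Let $W$ be the weight of a sample from $\mu$. Write $w=(q-1)r/q+\xi\sqrt r$, and scale $P$ so that its coefficient vector as a polynomial in $\xi$ has norm $1$. By compactness, it is enough to consider sequences $r\to\infty$ along which these polynomials converge to some $P_\infty\ne0$. Each moment of $\xi$ under the binomial distribution is bounded. So by the local limit theorem, the law of $W$ is within $o(1)$ of the law on the integers proportional to $P_\infty(\xi)\exp(-q^2\xi^2/(2q-2))$. Consequently $W/r\to(q-1)/q$ in probability, and a bounded shift changes the law of $W$ by $o(1)$. It follows that, up to $o(1)$, a sample from $\mu$ consists of a uniform vector on $I$ and an independent uniformly random vector of weight $W$ outside $I$.

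To define $U$, sample $W$ and form a matrix with $d$ rows and $r-|I|$ columns. Use $\lfloor W/q^{d-1}\rfloor$ copies of a generator matrix of the $d$-dimensional simplex code, then $L$ uniformly random columns, and then zero columns, where $L$ is a constant. The copies occupy $(1-1/M)r+o(r)$ columns. So with probability $1-o(1)$ they fit and give rank $d$, and otherwise we choose $U$ arbitrarily. Let $U$ be the row space after a uniformly random monomial transformation.

A uniform nonzero word of $U$ is uniformly distributed given its weight. Outside the exceptional event, that weight is $q^{d-1}\lfloor W/q^{d-1}\rfloor+B$, where $B$ is an independent binomial variable with parameters $L$ and $(q-1)/q$. This quantity equals $w$ with probability
\[
\sum_{i\equiv w\bmod q^{d-1}}\Pr(B=i)\sum_{j=0}^{q^{d-1}-1}\Pr(W=w-i+j).
\]
By approximate shift invariance, this is
\[
q^{d-1}\Pr(B\equiv w\bmod q^{d-1})\Pr(W=w)
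\]
up to errors whose sum over $w$ is $o(1)$. The factor in front of $\Pr(W=w)$ tends to $1$ uniformly in $w$ as $L\to\infty$. Taking $L$ large and then $r$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:piece} for large $r$]
Choose $M=q^d$ with $M>2(k+1)^2$ and $(M-k)^2\ge(p-1)k^2$, and let $s=k+(p-1)\log_pM$. Take $r$ large enough for Lemma~\ref{lem:approx}, and suppose that $\EE_\mu|\widehat y|^2<k$.

Let $|I|\le s$, and replace the values of $y_I$ with residues of least absolute value modulo $M$. The function $\psi$ is even, is increasing and concave on $[0,M/2]$, and satisfies $\psi(0)=0$ and $\psi(k+1)>k+1/2$. By Lemma~\ref{lem:approx}, the absolute values of these residues thus sum to at most $k$. The residues themselves sum to $k$ modulo $M$, so they are nonnegative and sum to $k$. In other words, $y_I$ is congruent modulo $M$ to a unique multiset $Y^I$ of size $k$. By uniqueness, these multisets are compatible with taking marginals.

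Starting from the empty set, add one coordinate at a time for as long as this can increase the number of distinct points of $Y^I$. We stop at a set $I_0$ with $|I_0|\le k-1$. For each coordinate $i$, every point of $Y^{I_0}$ has just one extension to a point of $Y^{I_0\cup\{i\}}$. These extensions define a multiset $Y$ of size $k$ in $\FF_q^r$, and compatibility forces $Y^I=Y_I$ whenever $I\supseteq I_0$ and $|I|\le s$. Hence all marginals of $y-Y$ on at most $s-k$ coordinates are divisible by $M$.

Next we use the standard expansion
\[
\zeta^{\operatorname{Tr}(u\cdot x)}=\sum_I\prod_{i\in I}\bigl(\zeta^{\operatorname{Tr}(u_ix_i)}-1\bigr)
\]
and sum it against $y-Y$. The terms with $|I|\le s-k$ give multiples of $M$ by the previous paragraph. The others are divisible by $(1-\zeta)^{s-k}$, which is $M$ times a unit. So $\widehat y(u)-\widehat Y(u)\in M\ZZ[\zeta]$ for all $u$.

The Galois conjugates of this difference are its values at $\lambda u$ for $\lambda\in\FF_p^\times$. Either they all vanish, or one of them has absolute value at least $M$. Since $|\widehat Y|\le k$ and $(M-k)^2\ge(p-1)k^2$, in both cases
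\[
\sum_{\lambda}|\widehat y(\lambda u)|^2\ge\sum_{\lambda}|\widehat Y(\lambda u)|^2.
\]
Thus $Q_g(y)\ge Q_g(Y)$. But $Q_g(Y)\ge kg(0)$ because $g\ge0$, which contradicts our supposition.
\end{proof}

\section{Removing codewords from the classical codes}

Proposition~\ref{prop:dual} does not cover the Hadamard codes in general or the Nordstrom-Robinson code. For them we use a second kind of integrality, namely that of the numbers of pairs.

Let $\C$ be binary, let $S\subseteq\C$ be an antipodal pair, and let $\D$ be a multiset of size $|\C|-2$. Let $\Delta_x$ be the number of unordered pairs at distance $x$ in $\D$ minus the number in $\C\setminus S$. By Lemmas~\ref{lem:delete} and~\ref{lem:pair}, there is an $\ell$ such that
\begin{equation}\label{eq:pairs}
\sum_x\Delta_xh(x)\ge h(\ell)-h(n)\quad\text{for all admissible }h.
\end{equation}

\begin{proposition}\label{prop:hadamard}
Let $n\ge3$ and $m=\lceil n/2\rceil$. Let $\C\subseteq\FF_2^n$ be a $2$-design whose distinct words agree in $0$, $m-1$, or $m$ coordinates. If $S\subseteq\C$ is an antipodal pair, then $\C\setminus S$ is universally optimal.
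\end{proposition}

\begin{proof}
We write functions in terms of the agreement $a=n-x$, and let $\sum_\D$ denote a sum over unordered pairs in $\D$. Since $K_1=2a-n$ and $K_2=2a(a-n)+\binom n2$, the functions
\[
a,\qquad a(a-m+1),\qquad V(a)=(a-m+1)(a-m)
\]
are admissible. Put $b=n-\ell$.

Let $F(a)=\binom aj$ with $j\ge1$. We must show that $\sum_\D F\ge\sum_{\C\setminus S}F$. For $a\ge1$ we have $F(a)=aG(a)$, where $G(a)=\binom{a-1}{j-1}/j$ has nonnegative differences of all orders. Let $L$ be the linear function agreeing with $G$ at $m-1$ and $m$. Then $L$ is nondecreasing and $L(m-1)\ge0$, so $H(a)=aL(a)$ is admissible. Moreover $G-L=V\gamma$, where the second divided difference $\gamma$ is nonnegative and nondecreasing on $\{1,\dots,n\}\setminus\{m-1,m\}$. The function $\sigma=F-H$ is nonnegative and vanishes at $0$, $m-1$, and $m$, so \eqref{eq:pairs} gives
\[
\sum_\D F-\sum_{\C\setminus S}F\ge\sum_\D\sigma+H(b).
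\]
We may assume $H(b)<0$, so that $1\le b\le m-2$. Call a pair in $\D$ \emph{low} if its agreement is less than $b$. Let $\eta$ be the number of low pairs, $A$ the sum of their agreements, and $\eta_0$ the number of antipodal pairs in $\C\setminus S$.

First suppose $\eta\le\eta_0-1$. By \eqref{eq:pairs}, $\sum_\D V\ge(\eta_0-1)V(0)+V(b)$. Each low pair contributes at most $V(0)$, so the other pairs contribute at least $V(b)$. For those pairs $\sigma(a)\ge b\gamma(b)V(a)$. Hence $\sum_\D\sigma\ge\sigma(b)\ge-H(b)$.

Next suppose $A\ge b$. Each low pair has $\sigma(a)\ge-aL(a)\ge-aL(b)$, so again $\sum_\D\sigma\ge-H(b)$.

Finally, suppose $\eta\ge\eta_0$ and $A<b$. Let $\alpha a-\beta$ agree with $F$ at $m-1$ and $m$. By convexity it is at most $F$, and $\alpha,\beta\ge0$. Let $\Pi=\binom{|\D|}2$. We discard the low pairs and use $\sum_\D a\ge\sum_{\C\setminus S}a+b$, from \eqref{eq:pairs}, to obtain
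\begin{align*}
\sum_\D F&\ge\alpha\Bigl(\sum_\D a-A\Bigr)-\beta(\Pi-\eta)\\
&\ge\alpha\sum_{\C\setminus S}a-\beta(\Pi-\eta_0)=\sum_{\C\setminus S}F.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:nr}
Removing an antipodal pair from the Nordstrom-Robinson code or its punctured version leaves a universally optimal code.
\end{proposition}

\begin{proof}
Puncturing any coordinate gives a code of length $15$ with support in $\{5,\dots,10,15\}$ and dual support in $\{6,8,10\}$. We treat such a code $\C$, allowing $\D$ to be a multiset. The case of length $16$ then follows: by \eqref{eq:marg}, the sum of $Q_{f_j}$ over the $16$ puncturings is $(16-j)Q_{f_j}$, and $f_{16}$ is trivial.

The set $T=\{6,\dots,11\}$ is positive, because $(7-w)(8-w)=(K_2+7)/2$ and $(6-w)(9-w)=(K_2+3)/2$. Given a completely monotonic $f=\sum_w\varphi(w)K_w$, expand $\varphi_T$ by \eqref{eq:newton} in the order $10,9,8,7,11,6$. The first five products are positive definite of degree at most $4$, and the last is a positive multiple of the polynomial
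\[
32\binom{11-w}5=\sum_xf_*(x)K_x(w),
\]
where $f_*=(91,49,22,10,3,1,0,\dots,0)$. So $f=h+f'+\alpha f_*$, where $h$ is as in Lemma~\ref{lem:remainder}, $f'\ge0$ vanishes for $x\ge5$, and $\alpha\ge0$. We have $\sum_x\Delta_xh(x)\ge0$ by Lemmas~\ref{lem:delete} and~\ref{lem:remainder}, and $\Delta_x\ge0$ outside the support of $\C$. It remains to prove that the integer $\sum_x\Delta_xf_*(x)$ is nonnegative.

Define $h_*$ on $\{0,\dots,15\}$ by
\begin{align*}
5h_*=(&210,98,72,30,15,5,0,0,\\
&0,0,0,-2,-3,-5,0,0).
\end{align*}
Using $K_{15-x}(w)=(-1)^wK_x(w)$, one finds that $\sum_xh_*(x)K_x(w)$ is $4/15$ times
\[
\begin{cases}
(6-w)^2(8-w)(10-w)(14-w),&w\text{ even},\\
(5-w)(7-w)(9-w)(10-w)(15-w),&w\text{ odd}.
\end{cases}
\]
So $h_*$ is admissible. Also $h_*\le f_*$, with equality on the support. Hence
\[
\sum_x\Delta_xf_*(x)\ge\sum_x\Delta_xh_*(x)\ge h_*(\ell)\ge-1,
\]
and we are done unless $\ell=13$ and equality holds throughout.

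In that case $\Delta_1=\Delta_3=\Delta_{11}=\Delta_{13}=0$. Furthermore, \eqref{eq:pairs} is an equality for each $K_w$ with a positive coefficient in $h_*$, including $w=2,3,4,11,12,13$. Subtracting the equation for $15-w$ from that for $w$ isolates the odd distances. For $R=3K_2+K_3-2K_4$ we obtain
\[
\sum_{x\in\{5,7,9,15\}}\Delta_xR(x)=R(13)-R(15).
\]
The values of $R$ at $5,7,9,15$ are $70,-70,14,-2870$, while $R(13)=-426$. This is impossible modulo $7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All the codes are LP universally optimal \cite[Table~I]{CZ}. So Lemma~\ref{lem:easy}(a) gives necessity, and the case $|S|=1$ is \cite[Theorem~2]{CZ}. Lemma~\ref{lem:easy}(b) covers MDS codes, and Propositions~\ref{prop:hadamard} and~\ref{prop:nr} cover part (b). For the other codes we apply Proposition~\ref{prop:dual}.

For the Hamming code of length $(q^\kappa-1)/(q-1)$ and its shortened and punctured versions, take $T=\{q^{\kappa-1}-1,q^{\kappa-1}\}$. For the extended binary code, add $n=2^\kappa$ to $T$. Then $T$ contains the dual support and (a) holds. Condition (b) holds because $q^{\kappa-1}\ge(q-1)n/q$. The set $T$ is positive by \eqref{eq:quad}, since every relevant $r$ is at most $(q^\kappa-1)/(q-1)$. Finally, $\min T\to\infty$ with the length.

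For the Golay codes of lengths $22$, $23$, and $24$, take $T=\{7,8,12,13,16,17\}$, adding $24$ in the last case. Then $T$ contains the dual support and (a) holds. Condition (b) is verified for this $T$ in the proof of \cite[Proposition~23]{CZ}. Positivity for $r\le15$ follows from \eqref{eq:quad}. For $18\le r\le23$ it follows from the expansion, in length $23$,
\begin{align*}
\tfrac43P_r={}&1547+392K_1+287K_2+92K_3\\
&+83K_4+20K_5+15K_6.\qedhere
\end{align*}
\end{proof}

The only other binary rows of \cite[Table~I]{CZ} that allow the distance $n$ are the simplex and conference rows. Codes with the supports listed there are covered by Lemma~\ref{lem:easy}(b) and Proposition~\ref{prop:hadamard}, respectively.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose $|S|=q+1$ and $\C\setminus S$ is universally optimal. Then $\C\setminus S$ is $1$-balanced, so in each coordinate $S$ uses one symbol twice and the others once. If $n>\binom{q+1}2$, two words of $S$ agree in two coordinates $i,j$, say with values $(a,b)$. A third word has values $(a',b')$ with $a'\ne a$ and $b'\ne b$, and no word of $S$ has values $(a,b')$ or $(a',b)$.

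Let $v=(a'-a)e_i+(b-b')e_j$, where $e_i,e_j$ are unit vectors, and let $V$ be the span of $S$ and $v$. Since $\C$ has minimal distance $3$, we have $e_i\notin V$. Let $\kappa$ be the codimension of $\C$, and define a linear code $\C'\supseteq V$ by $\kappa$ independent uniformly random parity checks from $V^\perp$. With probability at least $1/2$ we have $e_i\notin\C'$. Since $\dim V\le q+2$ and $q^\kappa\le qn$, the probability that some nontrivial combination of the checks has weight at most $2$ tends to zero. So we may take $\C'$ to be a $2$-design of size $|\C|$ with $e_i\notin\C'$. By \eqref{eq:marg}, $\C'\setminus S$ and $\C\setminus S$ have equal $f_2$-energy.

Choose $x\in\C'$ with $(x_i,x_j)=(a,b')$. Then $x$ and $x+v$ lie in $\C'\setminus S$. Exchange their $i$-th coordinates. The two new words lie outside $\C'$, so we obtain a code of the same size. Among the two-coordinate marginals, only that on $\{i,j\}$ changes. Its deficits relative to $\C'$ at $(a,b)$, $(a',b')$, $(a,b')$, $(a',b)$ change from $2,1,0,0$ to $1,0,1,1$. The $f_2$-energy therefore decreases, a contradiction.
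\end{proof}

\section{Further questions and generalizations}

Lemma~\ref{lem:delete} holds in every symmetric association scheme, with the primitive idempotents in place of the kernels $K_j$. It yields the following extension of the one-codeword theorem.

\begin{proposition}\label{prop:schemes}
Consider a symmetric translation association scheme with integer eigenvalues on a finite abelian $p$-group. If Delsarte's linear program proves that $\C$ minimizes the energy for a potential $f$, then $\C\setminus\{c\}$ minimizes it among codes of size $|\C|-1$, for every $c\in\C$.
\end{proposition}

\begin{proof}
Each eigenspace is spanned by a set $X$ of characters. By Lemma~\ref{lem:delete}, it suffices to show that $\sum_{\chi\in X}|\widehat z(\chi)|^2\ge|X|$ for every integer-valued $z$ of mass $1$. The characters take values in $\ZZ[\zeta]$ for a root of unity $\zeta$ of $p$-power order, and $\widehat z(\chi)\equiv1$ modulo $1-\zeta$, so $\widehat z(\chi)\ne0$. Since the eigenvalues are integers, $X$ is stable under Galois conjugation. Thus $\prod_{\chi\in X}\widehat z(\chi)$ is a nonzero integer, and the inequality of arithmetic and geometric means finishes the proof.
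\end{proof}

This applies to the schemes of bilinear, alternating, and Hermitian forms, to the Doob schemes, and to the halved and folded cubes. We do not know whether the one-codeword theorem holds in the Johnson scheme.

The main question we leave open is whether Theorem~\ref{thm:main} holds for all LP universally optimal codes. Among the codes of \cite[Table~I]{CZ}, the cases not settled here come from the ternary Golay codes, the ovoid codes, and, for each $q>2$, the finitely many Hamming codes of length below $n_0(q)$, a constant we have not made explicit. For binary codes, \eqref{eq:pairs} gives the answer whenever there are certificates with $h(\ell)\ge h(n)$. A common explanation for Propositions~\ref{prop:hadamard} and~\ref{prop:nr}, where our certificates lack this property, might settle the binary case completely.

\begin{thebibliography}{99}

\bibitem{AB} A.~Ashikhmin and A.~Barg, ``Binomial moments of the distance distribution: bounds and applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, pp.~438--452, 1999.

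\bibitem{AS} A.~Ashikhmin and J.~Simonis, ``On the Delsarte inequalities,'' \emph{Linear Algebra Appl.}, vol.~269, pp.~197--217, 1998.

\bibitem{BBMOS} M.~R. Best, A.~E. Brouwer, F.~J. MacWilliams, A.~M. Odlyzko, and N.~J.~A. Sloane, ``Bounds for binary codes of length less than 25,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, pp.~81--93, 1978.

\bibitem{BDHSS} P.~G. Boyvalenkov, P.~D. Dragnev, D.~P. Hardin, E.~B. Saff, and M.~M. Stoyanova, ``Energy bounds for codes and designs in Hamming spaces,'' arXiv:1510.03406.

\bibitem{BR} N.~A. Butler and V.~M. Ramos, ``Optimal additions to and deletions from two-level orthogonal arrays,'' \emph{J. R. Stat. Soc. Ser. B}, vol.~69, pp.~51--61, 2007.

\bibitem{CK} H.~Cohn and A.~Kumar, ``Universally optimal distribution of points on spheres,'' \emph{J. Amer. Math. Soc.}, vol.~20, pp.~99--148, 2007.

\bibitem{CZ} H.~Cohn and Y.~Zhao, ``Energy-minimizing error-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~7442--7450, 2014; arXiv:1212.1913.

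\bibitem{FR} R.~Fontana and F.~Rapallo, ``On the aberrations of mixed level orthogonal arrays with removed runs,'' arXiv:1809.03759.

\bibitem{PB} M.~Pathegama and A.~Barg, ``Universally optimal (wiretap) codes,'' arXiv:2608.09040.

\bibitem{SV} J.~Simonis and C.~de Vroedt, ``A simple proof of the Delsarte inequalities,'' \emph{Des. Codes Cryptogr.}, vol.~1, pp.~77--82, 1991.

\bibitem{XW} H.~Xu and C.~F.~J. Wu, ``Generalized minimum aberration for asymmetrical fractional factorial designs,'' \emph{Ann. Statist.}, vol.~29, pp.~549--560, 2001.

\end{thebibliography}

\end{document}
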